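\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\title{The classifying globular complex of a flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\thepart}{\Roman{part}}
\numberwithin{section}{part}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rb}{\overline{\R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pt}{\mathbb{P}^{top}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SH}{\mathcal{SH}}
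\newcommand{\Top}{\mathbf{Top}}
\newcommand{\TOP}{\mathbf{TOP}}
\newcommand{\dTop}{\mathbf{dTop}}
\newcommand{\Flow}{\mathbf{Flow}}
\newcommand{\glTop}{\mathbf{glTop}}
\newcommand{\glCW}{\mathbf{glCW}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Glob}{\mathrm{Glob}}
\newcommand{\Globt}{\mathrm{Glob}^{top}}
\newcommand{\cat}{\mathit{cat}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
The classifying space of any flow is given a natural structure of
globular complex, whose associated flow is the Boardman--Vogt
resolution. It is deduced that Gaucher's equivalence between globular
CW-complexes and flows extends to globular complexes with arbitrary
cells, and to flows whose path spaces are taken up to homotopy
equivalence instead of weak homotopy equivalence. Moreover, the
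h-model categories of multipointed $d$-spaces and of flows are related
by a zigzag of two Quillen equivalences. The zigzag cannot be
shortened: whatever the cofibrations, there is no single Quillen
equivalence between these two categories.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction}

\section{Outline of the paper}

\textit{Globular complexes} and \textit{flows} are two models of
concurrent processes. The former are spaces assembled from directed
cells, and the latter are small topological categories without
identities. Gaucher constructs in \cite{GF} a functor $\cat$ from
globular complexes to flows. His main theorem is that $\cat$ induces an
equivalence of categories
\[\glCW[\SH^{-1}]\simeq \Flow[\cS^{-1}].\]
Here $\glCW$ is the category of globular CW-complexes, $\SH$ is the
class of S-homotopy equivalences, and $\cS$ is the class of morphisms
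which are bijective on states and induce \textit{weak} homotopy
equivalences of path spaces.

Globular complexes were later embedded in the category $\dTop$ of
\textit{multipointed $d$-spaces} \cite{mdtop}. The strongest known form
of the theorem is a zigzag of Quillen equivalences between the q-model
structures of $\dTop$ and $\Flow$ \cite{Moore1,Moore2,Moore3}, which
carries over to the m-model structures (cf. \cite{DP}). These results
see path spaces only up to weak homotopy equivalence, and their proofs
rest on the analysis of compact cells. Both categories also have an
h-model structure \cite{Six}. Its class $\cH$ of weak equivalences, the
\textit{h-equivalences}, consists of the morphisms which are bijective
on states and induce \textit{genuine} homotopy equivalences of path
spaces. We know of no earlier comparison of these two model categories.

The purpose of this paper is to prove the comparison theorem at this
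finer level, for all objects. We construct an explicit functor $B$ from
flows to globular complexes, and we obtain the following results.
\begin{enumerate}
\item Let $NX$ be the flow of Moore execution paths of $X$. There are
natural h-equivalences $NBY\to Y$ and $BNX\to X$ for \textit{every}
flow $Y$ and \textit{every} multipointed $d$-space $X$
(Theorem~\ref{inverse}).
\item Let $\glTop$ be the category of globular complexes, with no
compactness assumption on the cells. Then $\cat$ and $B$ induce inverse
equivalences
\[\glTop[\SH^{-1}]\simeq \Flow[\cH^{-1}]\]
(Theorem~\ref{main}). The theorem of \cite{GF} is recovered by
restricting to CW-complexes (Remark~\ref{recover}).
\item For the h-model structures, as well as for the q- and m-model
structures, there are left Quillen equivalences
\[\Flow\longleftarrow \Flow/\bR\longrightarrow \dTop,\]
where $\bR$ is the semigroup of positive real numbers
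(Theorem~\ref{quillen}).
\item There is no single Quillen equivalence between $\Flow$ and
$\dTop$, in either direction, for any model structures having $\cH$ or
$\cS$ as weak equivalences (Theorem~\ref{nodirect}).
\end{enumerate}
The localization $\Flow[\cH^{-1}]$ is strictly finer than
$\Flow[\cS^{-1}]$. For instance, only the first one separates the globe
of the long line from the directed segment.

Part~\ref{partA} fixes the setting. Part~\ref{partB} constructs $B$ and
calculates its spaces of execution paths up to homeomorphism; this is
the technical core. Part~\ref{partC} proves (1), (2) and (3), and
identifies the underlying homotopy type of a flow with its classifying
space. Part~\ref{partD} proves (4). It also shows that non-compact
cells are unavoidable in (2), and that the equivalence of \cite{GF} is
destroyed by inverting all T-homotopy equivalences.

\section{Warning}

The proofs of (1)--(4) do not use the comparison theorems of
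\cite{GF,mdtop,Moore1,Moore2,Moore3}, but several ingredients are
classical. The resolution $W$ is the non-unital form of the one of
Boardman and Vogt \cite{BV}. The space underlying $BY$ is the fat
realization of the nerve \cite{Segal74}, and viewing its points as
labelled configurations on a line goes back to \cite{Segal73}. Cubes of
paths in a simplex are due to Adams \cite{Adams}. The use of broken
trajectories is modelled on Cohen, Jones and Segal \cite{CJS}. The map
$BNX\to X$ is a directed version of the usual evaluation map
\cite{May75}; see \cite{Vogt} for classifying spaces and Moore loops up
to genuine homotopy. Splitting the reparametrizations off a space of
directed paths is an idea found in \cite{GF} and \cite{Raussen}, and
developed in \cite{Moore3,DP}.

\part{Globular complex and flow}\label{partA}

\section{Introduction}

This part recalls the objects to be compared and proves a Whitehead
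theorem for globular complexes with arbitrary cells.

\section{Topological spaces}

The category $\Top$ is any one of the following: the weak Hausdorff
$k$-spaces, as in \cite{GF}; the $\Delta$-generated spaces; or the
$\Delta$-Hausdorff $\Delta$-generated spaces. The last two are the
settings of \cite{Moore1,Moore2,Moore3}. Products, subspaces and
mapping spaces $\TOP(-,-)$ are Kelleyfied, and $I=[0,1]$. We use the
following standard facts.
\begin{itemize}
\item $\Top$ is bicomplete and cartesian closed. A product of two
quotient maps is a quotient map. An open subset of an object is an
object.
\item Pushouts along closed inclusions, and colimits of sequences of
closed inclusions, are calculated as in general topological spaces. See
\cite[Chapter~5]{May99} for weak Hausdorff $k$-spaces. The
$\Delta$-Hausdorff case follows, since these spaces are sequential with
unique limits \cite[Appendix~B]{leftproper}, hence weak Hausdorff.
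\item A Hurewicz fibration which is a homotopy equivalence has the
right lifting property with respect to NDR pairs \cite{Strom,BR}.
\end{itemize}

\begin{nota}
Let $\cM$ be the space of non-decreasing surjections $I\to I$, and let
$\cG\subset\cM$ be the subspace of homeomorphisms. Throughout, $\cP$ is
either $\cG$ or $\cM$. It is a convex subset of $\TOP(I,I)$. For
composable paths $\gamma,\gamma'$ and $0<a<1$, the path
$\gamma*_a\gamma'$ runs linearly through $\gamma$ on $[0,a]$ and
through $\gamma'$ on $[a,1]$.
\end{nota}

\section{Multipointed $d$-spaces, globular complexes and flows}

\begin{defn}\cite{mdtop,Moore3}
A \textit{multipointed $d$-space} $X$ consists of a space $|X|$, a
subset $X^0$ of \textit{states}, and a set of \textit{execution paths}
$I\to|X|$ with extremities in $X^0$, closed under $*_{1/2}$ and under
precomposition by $\cP$. Morphisms are the continuous maps preserving
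states and execution paths. This category is denoted by $\dTop$. The
execution paths from $\alpha$ to $\beta$ form a subspace
$\Pt_{\alpha,\beta}X$ of $\TOP(I,|X|)$.
\end{defn}

A colimit in $\dTop$ is the colimit of the underlying spaces. Its
states are the images of the states, and its execution paths are the
reparametrized finite compositions of images of execution paths. A set
is viewed as a discrete multipointed $d$-space without execution paths.

The \textit{globe} $\Globt(Z)$ of a space $Z$ is obtained from
$\{0,1\}\sqcup(Z\times I)$ by identifying each $(z,0)$ with $0$ and
each $(z,1)$ with $1$. Its states are $0$ and $1$, and its execution
paths are the maps $u\mapsto(z,\phi(u))$ with $\phi\in\cP$. A morphism
$\Globt(Z)\to X$ amounts to a pair of states $(\alpha,\beta)$ and a
continuous map $Z\to\Pt_{\alpha,\beta}X$.

\begin{defn}
A \textit{globular complex} is a multipointed $d$-space obtained from a
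set by a transfinite composition of pushouts of morphisms
$\Globt(A)\to\Globt(Z)$, where the $(Z,A)$ are NDR pairs, called the
\textit{cells}. Globular complexes form a full subcategory $\glTop$ of
$\dTop$. A \textit{globular CW-complex} is a globular complex whose
cells are pairs $(\mathbf{D}^n,\mathbf{S}^{n-1})$ attached in order of
dimension.
\end{defn}

In \cite{GF}, one has $\cP=\cG$ and all cells are compact.

\begin{defn}
A \textit{flow} $Y$ consists of a set of states $Y^0$, of spaces
$\PP_{\alpha,\beta}Y$ for $\alpha,\beta\in Y^0$, and of continuous
associative compositions
$*:\PP_{\alpha,\beta}Y\times\PP_{\beta,\gamma}Y\to\PP_{\alpha,\gamma}Y$.
The category of flows is denoted by $\Flow$, and $\PP Y$ is the
disjoint sum of the $\PP_{\alpha,\beta}Y$.
\end{defn}

The flow $\Glob(Z)$ has states $0,1$, and its only paths are
$\PP_{0,1}\Glob(Z)=Z$. A poset is a flow, with one path from $\alpha$
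to $\beta$ when $\alpha<\beta$ and none otherwise.

Two flows with set of states $X^0$ are associated with a multipointed
$d$-space $X$. The first one is $\cat(X)$, where
$\PP_{\alpha,\beta}\cat(X)$ is the coequalizer in $\Top$ of the action
and of the projection
$\Pt_{\alpha,\beta}X\times\cP\rightrightarrows\Pt_{\alpha,\beta}X$, and
where the composition is induced by $*_{1/2}$. This extends the functor
of \cite{GF}; see \cite[Section~7]{mdtop}. The second one is the
\textit{flow of Moore paths} $NX$, given by
\[\PP_{\alpha,\beta}NX=\Pt_{\alpha,\beta}X\times\,]0,+\infty[,\qquad
(\gamma,\ell)*(\gamma',\ell')=(\gamma*_{\ell/(\ell+\ell')}\gamma',\ell+\ell').\]
We view $x=(\gamma,\ell)$ as the path $t\mapsto\gamma(t/\ell)$ on
$[0,\ell]$, and we write $\ell=\ell(x)$. Taking the class of $\gamma$
defines a natural morphism of flows $p_X:NX\to\cat(X)$.

\begin{defn}
Let $\cW$ be a class of continuous maps. A morphism of $\Flow$ or of
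$\dTop$ is a \textit{$\cW$-equivalence} if it is bijective on states
and if, for each pair of states, the induced map of path spaces is in
$\cW$. The homotopy equivalences give the class $\cH$ of
\textit{h-equivalences}. The weak homotopy equivalences give the class
$\cS$ of \textit{weak S-homotopy equivalences}.
\end{defn}

\section{S-homotopy}

An \textit{S-homotopy} between two morphisms $X\to X'$ of $\dTop$ is a
homotopy $|X|\times I\to|X'|$ through morphisms which is stationary on
the states. The resulting class of \textit{S-homotopy equivalences} is
denoted by $\SH$. An S-homotopy induces homotopies on the spaces
$\Pt_{\alpha,\beta}$, and on the spaces $\PP_{\alpha,\beta}\cat$
because $-\times I$ preserves coequalizers. In particular
$\SH\subset\cH$.

Let $X^I$ have underlying space $\TOP(I,|X|)$, the constant maps with
values in $X^0$ as states, and
$\Pt_{\alpha,\beta}(X^I)=\TOP(I,\Pt_{\alpha,\beta}X)$. The morphisms
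into $X^I$ are the S-homotopies into $X$. The canonical morphism
$X\to X^I$ is an h-equivalence, and $X^I\to X\times X$ induces Hurewicz
fibrations of path spaces.

\begin{prop}\label{whitehead}
Let $f:U\to X$ be an h-equivalence, where $X$ is a globular complex.
Then there is a morphism $k:X\to U$ such that $fk$ is S-homotopic to
$\Id_X$. If $U$ is a globular complex as well, then $f\in\SH$.
\end{prop}

\begin{proof}
We identify $U^0$ with $X^0$. We construct $k$ and the S-homotopy by
induction on the cells, starting from the identity of $X^0$. Consider a
cell $(Z,A)$ going from $\alpha$ to $\beta$, with characteristic map
$\chi:Z\to\Pt_{\alpha,\beta}X$. Let $E$ be the space of pairs
$(\gamma,H)$, where $\gamma\in\Pt_{\alpha,\beta}U$ and $H$ is a path in
$\Pt_{\alpha,\beta}X$ starting at $f\gamma$. The map
$E\to\Pt_{\alpha,\beta}X$, $(\gamma,H)\mapsto H(1)$, is a Hurewicz
fibration and a homotopy equivalence. The data already constructed give
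a lift of $\chi|_A$ to $E$. It extends to a lift of $\chi$, which
extends $k$ and the S-homotopy over the cell. At limit ordinals, we
pass to the colimit.

The morphism $k$ is an h-equivalence. If $U$ is a globular complex, the
first assertion gives $f'$ such that $kf'$ is S-homotopic to $\Id_U$.
Then $f$, $fkf'$ and $f'$ are S-homotopic, so $k$ is an inverse of $f$
up to S-homotopy.
\end{proof}

\section{Conclusion}

For a morphism of globular complexes, being an S-homotopy equivalence
can thus be tested on path spaces. What is missing is a supply of
globular complexes with prescribed path spaces.

\part{Associating a globular complex with any flow}\label{partB}

\section{Introduction}

A point of the classifying space of $Y$ is a finite subset of $\R$
labelled by composable paths of $Y$. The execution paths of $BY$
translate such subsets from $-\infty$ to $+\infty$.
Section~\ref{config} parametrizes these motions by compact intervals,
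and shows that the parametrization can be read off continuously from
the unlabelled motion. Section~\ref{constr} defines $BY$.
Section~\ref{calc} recovers the labels, and hence calculates the path
spaces of $BY$.

\section{Configurations}\label{config}

Fix a metric on $\Rb=[-\infty,+\infty]$ defining its topology. Sets of
non-empty compact subsets of $\R$ or of $\Rb$ carry the Hausdorff
metric. For such a subset $C$ of $\R$, let $d_C(r)$ be the distance
from $r$ to $C$, and let $L_C=1+\max C$.

\begin{defn}
A \textit{configuration} is a compact subset $C$ of $\R$ such that
$\min C=1$ and $d_C\leq1$ on $[0,L_C]$. For $c\in C$ and $t\in[0,L_C]$,
let
\[y_C(c,t)=\int_c^t\frac{dr}{1-d_C(r)}\in\Rb,\qquad
S_C(t)=\{y_C(c,t)\mid c\in C\}\cup\{-\infty,+\infty\}.\]
\end{defn}

A limit of configurations is a configuration; infinite configurations
will occur only in this way. One has $d_C(0)=d_C(L_C)=1$. The function
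$d_C$ is not identically $1$ on any non-degenerate interval, since it
decreases when one moves towards a nearest point of $C$.

\begin{lem}\label{formula}
\begin{enumerate}
\item The value $y_C(c,t)$ is finite if and only if $d_C<1$ on the
closed segment with extremities $c$ and $t$. It has the sign of $t-c$,
and $|y_C(c,t)|\geq|t-c|$.
\item It is non-decreasing in $t$ and non-increasing in $c$, strictly
so where it is finite.
\item It is continuous in $(C,c,t)$, and $S_C(t)$ is continuous in
$(C,t)$.
\item One has $\min_{c\in C}|y_C(c,t)|=-\log(1-d_C(t))$.
\end{enumerate}
\end{lem}

\begin{proof}
The integrand is at least $1$. If $d_C(r_0)=1$ at a point $r_0$ of the
segment, then the segment is non-degenerate because $d_C(c)=0$. The
integral then diverges, since $1-d_C(r)\leq|r-r_0|$. This gives (1) and
(2).

If $C_k\to C$, then $d_{C_k}\to d_C$ uniformly. Where $y_C(c,t)$ is
finite, the integrands therefore converge uniformly on a neighborhood
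of the segment. Where it is infinite, continuity follows from Fatou's
lemma. The continuity of $S_C(t)$ follows: every $c\in C$ is a limit of
points $c_k\in C_k$, and every sequence of points $c_k\in C_k$ has a
subsequence converging in $C$.

Finally, $|t-c|\geq d_C(t)$ and $d_C(r)\geq d_C(t)-|r-t|$. Hence
\[|y_C(c,t)|\geq\int_0^{d_C(t)}\frac{dv}{1-d_C(t)+v}=-\log(1-d_C(t)),\]
with equality when $c$ is a point of $C$ nearest to $t$.
\end{proof}

\begin{prop}\label{shadow}
Consider the pairs $(C,\phi)$, where $C$ is a finite configuration and
$\phi\in\cM$. The map sending $(C,\phi)$ to the path
$u\mapsto S_C(L_C\phi(u))$ is one-to-one. Its inverse is continuous
when $\cM$ and the set of these paths carry the uniform metrics.
\end{prop}

\begin{proof}
Write $\psi=L_C\phi$. By Lemma~\ref{formula}(4), the path $S_C\psi$
determines the function $d_C\psi$. As $C$ is finite, $d_C$ is piecewise
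affine with slopes $\pm1$. So $\psi(u)$ is the total variation of
$d_C\psi$ on $[0,u]$, and $C$ is the image under $\psi$ of the zero set
of $d_C\psi$. The map is therefore one-to-one.

Suppose now that $S_{C_k}\psi_k\to S_C\psi$ uniformly, where $C_k$ and
$C$ are finite. It suffices to show that $(C_k,\psi_k)$ always has a
subsequence converging to $(C,\psi)$.

\textit{The lengths $L_{C_k}$ are bounded.} We can cover $I$ by
finitely many closed intervals $T$, each provided with a real number
$a$ which is not in $S_C(\psi(u))$ for any $u\in T$. By compactness,
$a\notin S_{C_k}(\psi_k(u))$ for all $u\in T$ and all large $k$. The
interval $\psi_k(T)$ then has length at most $2|a|+2$. Indeed, its
midpoint is within distance $1$ of some $c\in C_k$. If the interval
were longer, it would contain $[c-|a|,c+|a|]$, on which $y_{C_k}(c,-)$
takes the value $a$ by Lemma~\ref{formula}(1) and (3). Summing over $T$
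gives the bound. After passing to a subsequence, the $C_k$ thus
converge to a configuration $C'$, possibly infinite.

\textit{The $\psi_k$ are equicontinuous.} Otherwise, along a
subsequence, there are $u_k<u'_k$ with a common limit $u_0$, such that
$\psi_k(u_k)\to r$ and $\psi_k(u'_k)\to r'>r$. For large $k$, a given
$t\in\,]r,r'[$ is a value of $\psi_k$ on $[u_k,u'_k]$. Hence
\[S_{C'}(t)=\lim S_{C_k}(t)=S_C(\psi(u_0)),\]
which is a finite set independent of $t$. Choose $t\in\,]r,r'[$ with
$d_{C'}(t)<1$, and a point $c\in C'$ nearest to $t$. Then $y_{C'}(c,-)$
is finite and strictly increasing near $t$, so it takes infinitely many
values there. This is a contradiction.

By the Arzel\`a--Ascoli theorem, a further subsequence of the $\psi_k$
converges uniformly to a non-decreasing surjection
$\psi':I\to[0,L_{C'}]$, and $S_{C'}\psi'=S_C\psi$. In particular all
the sets $S_{C'}(t)$ are finite. For $c\in C'$, the map
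$c'\mapsto y_{C'}(c',c)$ is one-to-one on $C'\cap\,]c-1,c+1[$. So $C'$
is discrete, hence finite. The first paragraph now gives
$(C',\psi')=(C,\psi)$.
\end{proof}

\section{The functors $W$ and $B$}\label{constr}

Let $Y$ be a flow. For $n\geq1$, let $Y_n$ be the space of composable
$n$-tuples of paths, and let $Q_n=[0,2]^{n-1}$. A point of
$Y_n\times Q_n$ is written as a word
\[w=(x_1,g_1,x_2,\dots,g_{n-1},x_n),\]
with \textit{letters} $x_i$ and \textit{gaps} $g_i\in[0,2]$.

\begin{defn}
The flow $WY$ has the same states as $Y$. The space $\PP WY$ is the
quotient of $\bigsqcup_{n\geq1}Y_n\times Q_n$ by the relations
\[(\dots,x_i,0,x_{i+1},\dots)=(\dots,x_i*x_{i+1},\dots).\]
A word goes from the source of its first letter to the target of its
last letter. For composable words, $(w,g,w')$ denotes their
juxtaposition with gap $g$. The composition of $WY$ is
$w*w'=(w,2,w')$.
\end{defn}

The space $\PP WY$ is obtained by successively attaching the
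$Y_n\times Q_n$ along the closed subspaces where some gap vanishes, so
it belongs to $\Top$. The word $(w,g,w')$ is continuous in its three
variables, because products of quotient maps are quotient maps.

\begin{lem}\label{W}
The natural morphism $\eps:WY\to Y$ given by $\eps(w)=x_1*\dots*x_n$ is
an h-equivalence.
\end{lem}

\begin{proof}
Multiplying all gaps by $\tau\in I$ deforms $\PP_{\alpha,\beta}WY$ onto
the one-letter words, and these give a section of $\eps$.
\end{proof}

Let $\Delta^n=\{y\in\Rb^{\,n}\mid y_1\geq\dots\geq y_n\}$, which is an
$n$-simplex. The \textit{classifying space} $|BY|$ is the quotient of
$Y^0\sqcup\bigsqcup_{n\geq1}Y_n\times\Delta^n$ by the following
identifications of the points $[x_1,\dots,x_n;y_1,\dots,y_n]$:
\begin{itemize}
\item if $y_i=y_{i+1}$, replace $x_i,x_{i+1}$ by $x_i*x_{i+1}$ and
delete $y_{i+1}$;
\item if $y_1=+\infty$, delete $x_1$ and $y_1$;
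\item if $y_n=-\infty$, delete $x_n$ and $y_n$.
\end{itemize}
For $n=1$, this means that $[x;+\infty]$ is the target of $x$ and that
$[x;-\infty]$ is its source. Thus $|BY|$ is obtained from $Y^0$ by
successively attaching the $Y_n\times\Delta^n$ along
$Y_n\times\de\Delta^n$. The \textit{shadow} of a point $[x;y]$ is the
compact set $\{y_1,\dots,y_n,-\infty,+\infty\}$, and the shadow of a
state is $\{-\infty,+\infty\}$. The shadow is compatible with the
identifications, so it is a continuous function on $|BY|$.

The letters of a word $w$ are given the \textit{positions} $c_1=1$ and
$c_{i+1}=c_i+g_i$. They form a finite configuration $C=C(w)$, and we
write $L(w)=L_C$. The \textit{trajectory} of $w$ is
\[\nu_w(t)=[x_1,\dots,x_n;y_C(c_1,t),\dots,y_C(c_n,t)],\qquad
0\leq t\leq L(w).\]
It depends only on the class of $w$ in $\PP WY$. It goes from the
source of $w$ to its target, and its shadow at time $t$ is $S_C(t)$.

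The trajectory $\nu_{w*w'}$ is the Moore composition of $\nu_w$ and
$\nu_{w'}$. Indeed, $C(w*w')$ is the union of $C(w)$ and of
$L(w)+C(w')$, and it lies at distance $1$ from $L(w)$. So the letters
of $w'$ stay at $-\infty$ for $t\leq L(w)$, and those of $w$ stay at
$+\infty$ for $t\geq L(w)$.

\begin{defn}
The multipointed $d$-space $BY$ has underlying space $|BY|$ and set of
states $Y^0$. Its execution paths are the maps
\[\Phi(w,\phi):u\longmapsto\nu_w(L(w)\phi(u)),\qquad w\in\PP WY,\quad
\phi\in\cP.\]
\end{defn}

These paths are closed under reparametrization and under $*_{1/2}$. The
construction is functorial in $Y$. By Lemma~\ref{formula}(3), the map
$(w,u)\mapsto\nu_w(L(w)u)$ is continuous. Hence $\Phi$ is continuous.

We shall use the following formula. If $g_i<2$, then
\begin{equation}\label{gap}
\int_{c_i}^{c_{i+1}}\frac{dr}{1-d_C(r)}=D(g_i),\qquad\text{where }
D(g)=-2\log(1-g/2).
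\end{equation}
This is the value of $y_C(c_i,t)-y_C(c_{i+1},t)$ whenever both terms
are finite. The function $D$ is a homeomorphism from $[0,2[$ onto
$[0,+\infty[$.

\begin{thm}\label{cells}
For every flow $Y$, the multipointed $d$-space $BY$ is a globular
complex. Its cells are the pairs
$(Y_n(\alpha,\beta)\times Q_n,\,Y_n(\alpha,\beta)\times\de Q_n)$, where
$Y_n(\alpha,\beta)\subset Y_n$ is the summand of tuples going from
$\alpha$ to $\beta$.
\end{thm}

\begin{proof}
Define a continuous map $\theta:Q_n\times I\to\Delta^n$ by
$\theta(g,u)=(y_C(c_i,L_Cu))_i$, where $C$ is the configuration with
gaps $g$.

The map $\theta$ takes the boundary to the boundary. If $u=0$ or $u=1$,
all coordinates are infinite. If $g_i=0$, two coordinates are equal. If
$g_i=2$, then $y_1=+\infty$ or $y_n=-\infty$, by
Lemma~\ref{formula}(1).

If all gaps are in $]0,2[$, then $d_C<1$ on $]0,L_C[$. The first
coordinate of $\theta(g,-)$ is then a bijection from $]0,1[$ onto $\R$,
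and $y_i-y_{i+1}=D(g_i)$. So $\theta$ is a bijection between the
interiors. By compactness, the square
\[\xymatrix{\de(Q_n\times I)\ar[r]\ar[d]&\de\Delta^n\ar[d]\\
Q_n\times I\ar[r]^-{\theta}&\Delta^n}\]
is a pushout, and it remains one after taking the product with $Y_n$.
The $n$-th stage of $|BY|$ is therefore obtained from the previous one
by attaching $Y_n\times Q_n\times I$ along
$Y_n\times\de(Q_n\times I)$. On underlying spaces, this is exactly the
attachment of the cells of the statement by means of
$w\mapsto\Phi(w,\Id)$.

A word of $Y_n\times\de Q_n$ has a gap equal to $0$ or to $2$. So it is
either equal to a shorter word, or a composition of two shorter words.
Hence $\Phi(w,\Id)$ is an execution path of the previous stage, and the
attaching maps are morphisms of $\dTop$. The execution paths of the
resulting globular complex are generated by the $\Phi(w,\Id)$, so they
are those of $BY$.
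\end{proof}

\section{The space of execution paths of $BY$}\label{calc}

\begin{thm}\label{paths}
For every flow $Y$ and all states $\alpha,\beta$, the map
\[\Phi:\PP_{\alpha,\beta}WY\times\cP\longrightarrow\Pt_{\alpha,\beta}BY\]
is a homeomorphism. It induces a natural isomorphism of flows
$\cat(BY)\cong WY$.
\end{thm}

\begin{proof}
We know that $\Phi$ is continuous and onto. Let $\gamma=\Phi(w,\phi)$.
Its shadow is the path $u\mapsto S_{C(w)}(L(w)\phi(u))$, which depends
continuously on $\gamma$ for the uniform metric. By
Proposition~\ref{shadow}, both $C(w)$ and $\phi$ are determined by
$\gamma$ and depend continuously on it. It remains to prove the same
for $w$.

For $\eta>0$, let $U_\eta\subset|BY|$ be the open set of points whose
shadow meets $]-\eta,\eta[$ and contains neither $\eta$ nor $-\eta$.
For $[x;y]\in U_\eta$, let $i,i+1,\dots,j$ be the indices whose
coordinate lies in $]-\eta,\eta[$, and let
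\[\rho_\eta[x;y]=\bigl(x_i,D^{-1}(y_i-y_{i+1}),x_{i+1},\dots,
D^{-1}(y_{j-1}-y_j),x_j\bigr)\in\PP WY.\]
This is compatible with the identifications defining $|BY|$. The
indices $i$ and $j$ are locally constant on the inverse image of
$U_\eta$ in each $Y_n\times\Delta^n$. Hence $\rho_\eta:U_\eta\to\PP WY$
is continuous.

Fix an execution path $\gamma_0=\Phi(w_0,\phi_0)$, and write
$C(w_0)=\{a_1<\dots<a_m\}$. Choose $u_j\in I$ with
$L(w_0)\phi_0(u_j)=a_j$. Choose $0<\eta<1$ such that
$4\eta<a_{j+1}-a_j$ for all $j$. Let $V$ be the set of paths
$\gamma=\Phi(w,\phi)$ such that $C=C(w)$ is at distance less than
$\eta/4$ from $C(w_0)$, and such that $t_j=L(w)\phi(u_j)$ satisfies
$|t_j-a_j|<\eta/4$ for all $j$. By the first paragraph, $V$ is an open
neighborhood of $\gamma_0$.

For $\gamma\in V$, the configuration $C$ splits into $m$ non-empty
clusters, the $j$-th one consisting of the points at distance less than
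$\eta/4$ from $a_j$. If $c$ belongs to the $j$-th cluster, then
$|c-t_j|<\eta/2$, so
\[|y_C(c,t_j)|\leq\frac{\eta/2}{1-\eta/2}<\eta.\]
If $c$ belongs to another cluster, then
$|y_C(c,t_j)|\geq|c-t_j|>\eta$. Therefore $\gamma(u_j)\in U_\eta$. By
\eqref{gap}, the word $\rho_\eta(\gamma(u_j))$ is the subword of $w$
carried by the $j$-th cluster. Let $b_j$ be the distance between the
$j$-th cluster and the next one; it is a continuous function of $C$.
We obtain
\[w=\bigl(\rho_\eta(\gamma(u_1)),b_1,\rho_\eta(\gamma(u_2)),\dots,
b_{m-1},\rho_\eta(\gamma(u_m))\bigr).\]
The right-hand side depends only on $\gamma$, and it is continuous on
$V$. So $\Phi$ is one-to-one and its inverse is continuous.

Through $\Phi$, the monoid $\cP$ acts on the second factor only, and
$(w,\phi)$ is obtained from $(w,\Id)$ by the action of $\phi$. The
coequalizer defining $\cat(BY)$ is therefore the first projection. It
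preserves compositions because $\nu_{w*w'}$ is the Moore composition of
$\nu_w$ and $\nu_{w'}$.
\end{proof}

\section{Conclusion}

Up to the convex factor $\cP$, the path spaces of $BY$ are those of
$WY$. No assumption on $Y$ has been used.

\part{Flow up to h-equivalence}\label{partC}

\section{Introduction}

We first show that $B$ and $N$ are inverse to each other up to natural
h-equivalences. The equivalence of localizations and the Quillen
equivalences are then deduced from this fact.

\section{Comparing $B$ and $N$}

\begin{thm}\label{inverse}
There are natural h-equivalences
\[\pi_Y:NBY\longrightarrow Y,\qquad e_X:BNX\longrightarrow X\]
for all flows $Y$ and all multipointed $d$-spaces $X$.
\end{thm}

\begin{proof}
Let $\pi_Y$ be the composite of $p_{BY}:NBY\to\cat(BY)\cong WY$ and of
$\eps$. By Theorem~\ref{paths}, the morphism $p_{BY}$ induces the
projections
\[\PP_{\alpha,\beta}WY\times\cP\times\,]0,+\infty[\ \longrightarrow
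\PP_{\alpha,\beta}WY.\]
So $p_{BY}$ is an h-equivalence, and so is $\pi_Y$ by Lemma~\ref{W}.

Fix an increasing homeomorphism $\kappa:\Rb\to I$. Let $e_X$ be the
identity on states, and for Moore paths $x_1,\dots,x_n$, let
\[e_X[x_1,\dots,x_n;y_1,\dots,y_n]=(x_1*\dots*x_n)
\Bigl(\sum_i\ell(x_i)\kappa(y_i)\Bigr).\]
This formula respects the three kinds of identifications. It therefore
defines a continuous map $|BNX|\to|X|$, which is natural in $X$.

For $w\in\PP_{\alpha,\beta}WNX$, write $\eps(w)=(\gamma_w,\ell_w)$ with
$\gamma_w\in\Pt_{\alpha,\beta}X$, and let
\[\lambda_w(u)=\frac1{\ell_w}\sum_i\ell(x_i)\,
\kappa\bigl(y_{C(w)}(c_i,L(w)u)\bigr).\]
This depends only on the class of $w$, and it is continuous in $(w,u)$.
The function $\lambda_w$ is non-decreasing and goes from $0$ to $1$.
Every non-degenerate subinterval of $[0,L(w)]$ has an interior point at
which $d_{C(w)}<1$, and near such a point one of the terms is strictly
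increasing. Hence $\lambda_w\in\cG$. By construction,
\[e_X\circ\Phi(w,\phi)=\gamma_w\circ\lambda_w\circ\phi.\]
So $e_X$ is a morphism of $\dTop$.

Since $\cP$ is convex, the formula
$\gamma_w\circ((1-\tau)\lambda_w\phi+\tau\,\Id)$ defines a homotopy
from this map to $(w,\phi)\mapsto\gamma_w$. The latter is the composite
of the homotopy equivalences
\[\PP_{\alpha,\beta}WNX\times\cP\longrightarrow\PP_{\alpha,\beta}WNX
\xrightarrow{\ \eps\ }\PP_{\alpha,\beta}NX\longrightarrow
\Pt_{\alpha,\beta}X.\]
By Theorem~\ref{paths}, the morphism $e_X$ is thus an h-equivalence.
\end{proof}

\begin{cor}\label{anyW}
Let $\cW$ be a class of continuous maps which contains the homotopy
equivalences and has the two-out-of-three property. Then $N$ and $B$
preserve $\cW$-equivalences. They induce inverse equivalences between
the localizations of $\dTop$ and of $\Flow$ with respect to the
$\cW$-equivalences.
\end{cor}

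\begin{proof}
There are natural homotopy equivalences
$\PP_{\alpha,\beta}NX\to\Pt_{\alpha,\beta}X$ and
$\Pt_{\alpha,\beta}BY\to\PP_{\alpha,\beta}Y$, which gives the first
assertion. The second one is then Theorem~\ref{inverse}.
\end{proof}

This applies, for example, to the homology equivalences for any
homology theory.

\section{The category of S-homotopy types}

The functor $\cat$ cannot replace $N$ on the whole of $\dTop$, because
$p_X$ need not even be a weak S-homotopy equivalence \cite{Trace}.
However, we have:

\begin{prop}\label{pX}
If $e_X$ has a section up to S-homotopy, then $p_X:NX\to\cat(X)$ is an
h-equivalence. This is the case for every globular complex $X$.
\end{prop}

\begin{proof}
By naturality of $p$, the map induced by $p_X$ on each path space is a
retract, in the homotopy category of spaces, of the map induced by
$p_{BNX}$. The latter is a homotopy equivalence, as seen in the proof
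of Theorem~\ref{inverse}. A retract of an isomorphism is an
isomorphism. The last assertion is Proposition~\ref{whitehead} applied
to $e_X$.
\end{proof}

\begin{thm}\label{main}
The functors $\cat$ and $B$ induce inverse equivalences of categories
\[\glTop[\SH^{-1}]\simeq\Flow[\cH^{-1}].\]
The morphisms of the left-hand category are the S-homotopy classes of
morphisms of globular complexes. A morphism of flows $f$ is an
h-equivalence if and only if $Bf$ is an S-homotopy equivalence.
\end{thm}

\begin{proof}
By Proposition~\ref{whitehead}, the classes $\SH$ and $\cH$ coincide on
$\glTop$. The functor $B$ takes its values in $\glTop$ by
Theorem~\ref{cells}. It preserves and reflects h-equivalences, since
$\Pt_{\alpha,\beta}BY\to\PP_{\alpha,\beta}Y$ is a natural homotopy
equivalence. This proves the last assertion.

The functor $\cat$ takes $\SH$ to $\cH$. There is a natural
h-equivalence $\cat(BY)\cong WY\to Y$. For a globular complex $X$,
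Theorem~\ref{inverse} and Proposition~\ref{pX} give natural S-homotopy
equivalences
\begin{equation}\label{zigzag}
X\xleftarrow{\ e_X\ }BNX\xrightarrow{\ Bp_X\ }B\,\cat(X).
\end{equation}
Hence the equivalence of categories.

Similarly, $BN$ induces an inverse of the functor
$\glTop[\SH^{-1}]\to\dTop[\cH^{-1}]$. The two evaluations $X^I\to X$
are retractions of the h-equivalence $X\to X^I$. So S-homotopic
morphisms become equal in $\dTop[\cH^{-1}]$, and therefore in
$\glTop[\SH^{-1}]$. The quotient of $\glTop$ by S-homotopy thus has the
universal property of the localization.
\end{proof}

\begin{rem}\label{recover}
Here is how the theorem of \cite{GF} follows. Let $Y^c$ be the flow
obtained from $Y$ by replacing each path space by the realization of
its singular complex. The natural morphism $Y^c\to Y$ is in $\cS$. The
$Y^c_n$ are CW-complexes and their face maps are cellular. So the
products of their cells with $Q_n$ are attached to cells of lower
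dimension, and $BY^c$ is a globular CW-complex. When all cells are
disks, the proof of Proposition~\ref{whitehead} only requires
$f\in\cS$. Hence $\cS$ and $\SH$ coincide on $\glCW$. The natural weak
S-homotopy equivalences
\[\cat(BY^c)\longrightarrow Y,\qquad
X\longleftarrow B(NX)^c\longrightarrow B(\cat(X))^c\]
then show that $Y\mapsto BY^c$ induces an inverse of
$\cat:\glCW[\SH^{-1}]\to\Flow[\cS^{-1}]$.
\end{rem}

The \textit{underlying homotopy type} of a flow $Y$ is defined in
\cite{GF} as the class of $|X|$, where $X$ is a globular CW-complex
corresponding to $Y$ under this equivalence. That paper ends by asking
for a definition which avoids globular complexes. The classifying space
provides one.

\begin{cor}\label{underlying}
For every globular complex $X$, the space $|X|$ is homotopy equivalent
to the classifying space of $\cat(X)$. The underlying homotopy type of
any flow is the weak homotopy type of its classifying space.
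\end{cor}

\begin{proof}
The first assertion follows from \eqref{zigzag}. By
Remark~\ref{recover}, the underlying homotopy type of $Y$ is
represented by $|BY^c|$. The map $|BY^c|\to|BY|$ is a weak homotopy
equivalence, because the realization of semisimplicial spaces preserves
levelwise weak homotopy equivalences \cite[Theorem~2.2]{ERW}.
\end{proof}

\section{The Quillen equivalences}

In this section, $\Top$ is one of the two categories of
$\Delta$-generated spaces, and $r\in\{q,m,h\}$. The r-model structure
of $\Top$ is Quillen's for $r=q$ and Str{\o}m's for $r=h$. For $r=m$,
it has the weak homotopy equivalences and the Hurewicz fibrations. We
use the following result.

\begin{thm}[{\cite[Theorems~6.14 and~7.4]{Six}; see also \cite{Reg,DP}}]
Each of $\dTop$ and $\Flow$ has a model structure, called the r-model
structure, with the following description. The weak equivalences are
the morphisms which are bijective on states and induce weak
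equivalences of the r-model structure on path spaces. The fibrations
are the morphisms inducing fibrations of the r-model structure on path
spaces. All objects are fibrant.
\end{thm}

Let $\bR$ be the flow with one state whose path space is $]0,+\infty[$,
with addition as composition. An object of the slice category
$\Flow/\bR$ is a flow $F$ with a continuous additive length
$\ell:\PP F\to\,]0,+\infty[$. The slice category has the model
structure created by the forgetful functor. The length of Moore paths
lifts $N$ to a functor $\widetilde N:\dTop\to\Flow/\bR$.

\begin{thm}\label{quillen}
Let $r\in\{q,m,h\}$. The forgetful functor $\Flow/\bR\to\Flow$ is a
left Quillen equivalence, and $\widetilde N:\dTop\to\Flow/\bR$ is a
right Quillen equivalence. Moreover $p_X$ is an h-equivalence for every
cofibrant $X$. Hence $\cat$ has a total left derived functor, which is
an equivalence of homotopy categories.
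\end{thm}

\begin{proof}
The forgetful functor preserves cofibrations and weak equivalences. Its
right adjoint is $Y\mapsto Y\times\bR$, and the projection
$Y\times\bR\to Y$ is an h-equivalence. So a morphism $F\to Y\times\bR$
is a weak equivalence if and only if its adjoint $F\to Y$ is one. This
proves the first assertion.

Let $(F,\ell)$ be an object of $\Flow/\bR$. A morphism
$F\to\widetilde NX$ consists of a set map $f^0:F^0\to X^0$ and of
continuous maps
$f:\PP_{\alpha,\beta}F\to\Pt_{f^0(\alpha),f^0(\beta)}X$ such that
\[f(x*x')=f(x)*_{\ell(x)/\ell(x*x')}f(x').\]
Without this condition, such data are represented by the multipointed
$d$-space $F'$ obtained from $F^0$ by attaching a globe
$\Globt(\PP_{\alpha,\beta}F)$ from $\alpha$ to $\beta$ for each pair of
states. The two sides of the condition define two morphisms
\[\bigsqcup_{\alpha,\beta,\gamma}
\Globt(\PP_{\alpha,\beta}F\times\PP_{\beta,\gamma}F)\rightrightarrows F',\]
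and their coequalizer represents the morphisms $F\to\widetilde NX$. So
$\widetilde N$ has a left adjoint.

On path spaces, $\widetilde N$ is the product with $]0,+\infty[$. It
therefore preserves fibrations and weak equivalences. By
Corollary~\ref{anyW}, its composite with the forgetful functor induces
an equivalence of homotopy categories. So does the forgetful functor,
and hence so does $\widetilde N$. Thus $\widetilde N$ is a right
Quillen equivalence \cite[Proposition~1.3.13]{Hovey}.

Finally, let $X$ be cofibrant. The morphism $e_X$ is a weak equivalence
between fibrant objects, and $X^I$ is a path object for $X$. So $e_X$
has a section up to S-homotopy, and Proposition~\ref{pX} applies. It
follows that $\cat$ preserves weak equivalences between cofibrant
objects, and that its total left derived functor is isomorphic to the
equivalence induced by $N$.
\end{proof}

For q-cofibrant $X$, the assertion about $p_X$ is
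\cite[Theorem~16]{Moore3}.

\section{Conclusion}

Globular complexes, multipointed $d$-spaces and flows have the same
homotopy theory even when path spaces are taken up to genuine homotopy
equivalence. One pair of functors realizes this comparison and all the
coarser ones of Corollary~\ref{anyW}.

\part{The limits of the comparison}\label{partD}

\section{Introduction}

Three further improvements suggest themselves: replacing the zigzag by
one Quillen equivalence, using compact cells only, and inverting the
T-homotopy equivalences as well. We show that each of them fails.

\section{There is no single Quillen equivalence}

In this section, $\Top$ is again any of the three categories of spaces.
Let $[n]$ be the flow associated with the poset $\{0<\dots<n\}$.

\begin{lem}\label{intrinsic}
Consider the localizations of $\Flow$ and of $\dTop$ with respect to
$\cH$ or to $\cS$. Any equivalence between two of these four categories
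preserves
\begin{enumerate}
\item the set of states, up to natural bijection;
\item the property of having no paths;
\item the property of having exactly two states, which are joined by a
path in at least one direction.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $N$ preserves these data. By Corollary~\ref{anyW}, it
suffices to describe them categorically in a localization $\Ho$ of
$\Flow$. The inclusion of sets in flows is left adjoint to
$Y\mapsto Y^0$, and this adjunction descends to $\Ho$. So the morphisms
from a set $S$ to $Y$ in $\Ho$ are the set maps $S\to Y^0$. In the same
way, disjoint sums are binary coproducts in $\Ho$.

The functor $Y\mapsto\pi_0\PP Y$ descends to $\Ho$ as well. So $Y$ has
no paths if and only if it maps to $[0]$ in $\Ho$. It follows that, up
to isomorphism, $[0]$ is the only non-initial object which maps to
every non-initial object and has exactly one endomorphism. This gives
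(2), and also (1) because $Y^0=\Ho([0],Y)$. Finally, the two states of
a flow with two states are joined by a path if and only if the flow is
not a coproduct of two non-initial objects.
\end{proof}

\begin{thm}\label{nodirect}
Equip each of $\Flow$ and $\dTop$ with any model structure whose class
of weak equivalences is $\cH$ or $\cS$. Then there is no left Quillen
equivalence $\dTop\to\Flow$, and there is no left Quillen equivalence
$\Flow\to\dTop$.
\end{thm}

\begin{proof}
Suppose that $L:\dTop\to\Flow$ is a left Quillen equivalence, with
right adjoint $R$. Let $o$ be the multipointed $d$-space with one point
and no states. It maps to a cofibrant replacement $P$ of the one-state
multipointed $d$-space without execution paths. By
Lemma~\ref{intrinsic}, the flow $LP$ has no paths. So $Lo$ has no paths
either, and it is a set $S$. For every flow $Y$, the set of points of
$RY$ is
\[\dTop(o,RY)=\Flow(S,Y)=(Y^0)^S.\]
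Let $Y$ be a fibrant replacement of $\Glob(Z)$, with $Z$ discrete. It
has two states, so the cardinality of $|RY|$ does not depend on $Z$.
The objects $RY$ thus fall into a set of isomorphism classes. But the
flows $\Glob(Z)$ are pairwise non-isomorphic in the homotopy category
when the cardinality of $Z$ varies. This is a contradiction.

Suppose now that $L:\Flow\to\dTop$ is a left Quillen equivalence. The
flow $[0]$ is cofibrant, because every flow weakly equivalent to it is
isomorphic to it. Factor $\{0,1\}\to[1]$ as a cofibration followed by a
weak equivalence. The middle flow is of the form $\Glob(Z)$ with $Z$
non-empty, so $\{0,1\}\to[1]$ is a retract of this cofibration. Hence
all the flows $[n]$ are cofibrant. By Lemma~\ref{intrinsic}, the set of
states of $L[n]$ is naturally $\{0,\dots,n\}$, and $L[1]$ has an
execution path $\gamma$ joining its two states.

Let $d:[1]\to[2]$ be the morphism with image $\{0,2\}$. The execution
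path $L(d)\gamma$ joins the states $0$ and $2$ of $L[2]$. Since $L$
preserves pushouts, $L[2]$ is the pushout of two copies of $L[1]$ over
$L[0]$. So $L(d)\gamma$ is a reparametrized composition of paths, each
of which has both extremities in $\{0,1\}$ or both in $\{1,2\}$. It
therefore passes through the state $1$. Let $a,b:[2]\to[3]$ be the
morphisms with images $\{0,1,3\}$ and $\{0,2,3\}$. Since $ad=bd$, the
maps $L(a)$ and $L(b)$ agree on the image of $L(d)$, and in particular
on the state $1$. But they send it to the distinct states $1$ and $2$
of $L[3]$. This is again a contradiction.
\end{proof}

\section{Compact cells and T-homotopy}

We now take the setting of \cite{GF}: $\Top$ is the category of weak
Hausdorff $k$-spaces, and $\cP=\cG$.

\begin{prop}
The flow $\Glob(\Q)$ is not isomorphic in $\Flow[\cH^{-1}]$ to
$\cat(X)$ for any globular complex $X$ with compact cells.
\end{prop}

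\begin{proof}
Suppose that it is. Since $B\,\Glob(\Q)=\Globt(\Q)$,
Theorem~\ref{main} gives morphisms $f:\Globt(\Q)\to X$ and
$k:X\to\Globt(\Q)$ such that $kf$ is S-homotopic to the identity. All
paths in $\Q$ are constant, so $kf(z,u)=(z,\phi_z(u))$ with
$\phi_z\in\cG$.

A compact subset of $|X|$ meets only finitely many open cells, the
states being counted as cells. Hence $z\mapsto f(z,1/2)$ takes some
neighborhood $V$ of $0$ into finitely many cells; otherwise the image
of some sequence converging to $0$ would meet infinitely many. It thus
takes $V$ into a compact set $K$. After shrinking $V$, the numbers
$\phi_z(1/2)$ for $z\in V$ lie in a compact interval $J\subset\,]0,1[$.
Then $V$ is contained in the projection to $\Q$ of the compact set
$k(K)\cap(\Q\times J)$. This is impossible, since no neighborhood of
$0$ in $\Q$ is relatively compact.
\end{proof}

We recall the two notions of \textit{T-homotopy equivalence} of
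\cite{GF}, both denoted by $\cT$. For globular complexes, they are the
morphisms which are homeomorphisms of the underlying spaces. For flows,
they are the inclusions $Y\subset Y'$ of full subflows such that every
new state $\alpha$ satisfies two conditions:
\begin{itemize}
\item it is the target of a path starting in $Y^0$, and the source of a
path ending in $Y^0$;
\item the space of paths starting at $\alpha$ modulo $x\sim x*x'$, and
the space of paths ending at $\alpha$ modulo $x'\sim x*x'$, are
singletons.
\end{itemize}
It is proved in \cite{GF} that $\cat$ takes the first class into the
second one.

\begin{prop}
The functor
$\glCW[(\SH\cup\cT)^{-1}]\to\Flow[(\cS\cup\cT)^{-1}]$ induced by $\cat$
is not an equivalence of categories.
\end{prop}

\begin{proof}
Let $Y$ be the poset
\[\{a_1,a_2\}<\{b_1,b_2\}<\{c_1,c_2\}<\{d_1,d_2\},\]
where the two elements of each level are incomparable. Let $Y'$ be
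obtained by inserting an element $\alpha$ above the $b_i$ and below the
$c_i$. The four paths starting at $\alpha$ are identified by the
relations $c_i<d_j$. The four paths ending at $\alpha$ are identified
by the relations $a_i<b_j$. So $Y\subset Y'$ is a T-homotopy
equivalence. By Theorems~\ref{cells} and~\ref{paths}, $BY$ and $BY'$
are finite globular CW-complexes whose images under $\cat$ are
isomorphic in $\Flow[(\cS\cup\cT)^{-1}]$.

The classifying space of a poset is its order complex. So $|BY|$ is the
join of four copies of $\mathbf{S}^0$, that is $\mathbf{S}^3$, whereas
$|BY'|$ is a cone. The underlying space functor takes $\SH\cup\cT$ to
homotopy equivalences. Hence $BY$ and $BY'$ are not isomorphic in
$\glCW[(\SH\cup\cT)^{-1}]$.
\end{proof}

\section{Conclusion}

The zigzag of Theorem~\ref{quillen} has the least possible length, and
Theorem~\ref{main} requires non-compact cells. The last counterexample
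concerns T-homotopy equivalences between arbitrary flows, as defined in
\cite{GF}. It says nothing about the later notions of dihomotopy, built
from cofibrant flows, for which we refer to \cite{Sub}.

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{On the cobar construction}, Proc.
Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 409--412.

\bibitem{BR} T.~Barthel and E.~Riehl, \emph{On the construction of
functorial factorizations for model categories}, Algebr. Geom. Topol.
\textbf{13} (2013), 1089--1124.

\bibitem{BV} J.~M. Boardman and R.~M. Vogt, \emph{Homotopy invariant
algebraic structures on topological spaces}, Lecture Notes in Math.
347, Springer, 1973.

\bibitem{CJS} R.~L. Cohen, J.~D.~S. Jones and G.~B. Segal, \emph{Morse
theory and classifying spaces}, preprint, 1995.

\bibitem{ERW} J.~Ebert and O.~Randal-Williams, \emph{Semisimplicial
spaces}, Algebr. Geom. Topol. \textbf{19} (2019), 2099--2150.

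\bibitem{GF} P.~Gaucher, \emph{Comparing globular complex and flow},
New York J. Math. \textbf{11} (2005), 97--150; arXiv:math/0308063.

\bibitem{mdtop} P.~Gaucher, \emph{Homotopical interpretation of
globular complex by multipointed $d$-space}, Theory Appl. Categ.
\textbf{22} (2009), 588--621.

\bibitem{Six} P.~Gaucher, \emph{Six model categories for directed
homotopy}, Categ. Gen. Algebr. Struct. Appl. \textbf{15} (2021),
145--181; arXiv:1904.04159.

\bibitem{leftproper} P.~Gaucher, \emph{Left properness of flows},
Theory Appl. Categ. \textbf{37} (2021), 562--612.

\bibitem{Moore1} P.~Gaucher, \emph{Homotopy theory of Moore flows (I)},
Compositionality \textbf{3} (2021), no.~3.

\bibitem{Moore2} P.~Gaucher, \emph{Homotopy theory of Moore flows
(II)}, Extracta Math. \textbf{36} (2021), 157--239.

\bibitem{Moore3} P.~Gaucher, \emph{Homotopy theory of Moore flows
(III)}, North-West. Eur. J. Math. \textbf{10} (2024), 55--113.

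\bibitem{Reg} P.~Gaucher, \emph{Regular directed path and Moore flow},
arXiv:2208.00918.

\bibitem{Sub} P.~Gaucher, \emph{Globular subdivisions are dihomotopy
equivalences}, arXiv:2502.11773.

\bibitem{DP} P.~Gaucher, \emph{Directed paths and Moore flows},
arXiv:2604.11347.

\bibitem{Trace} P.~Gaucher, \emph{The homotopy types of directed path
and trace spaces}, arXiv:2609.11454.

\bibitem{Hovey} M.~Hovey, \emph{Model categories}, Math. Surveys
Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{May75} J.~P. May, \emph{Classifying spaces and fibrations},
Mem. Amer. Math. Soc. 155, 1975.

\bibitem{May99} J.~P. May, \emph{A concise course in algebraic
topology}, University of Chicago Press, 1999.

\bibitem{Raussen} M.~Raussen, \emph{Trace spaces in a pre-cubical
complex}, Topology Appl. \textbf{156} (2009), 1718--1728.

\bibitem{Segal73} G.~Segal, \emph{Configuration-spaces and iterated
loop-spaces}, Invent. Math. \textbf{21} (1973), 213--221.

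\bibitem{Segal74} G.~Segal, \emph{Categories and cohomology theories},
Topology \textbf{13} (1974), 293--312.

\bibitem{Strom} A.~Str{\o}m, \emph{The homotopy category is a homotopy
category}, Arch. Math. \textbf{23} (1972), 435--441.

\bibitem{Vogt} R.~M. Vogt, \emph{Homotopy homomorphisms and the
classifying space functor}, J. Homotopy Relat. Struct. \textbf{10}
(2015), 875--937.

\end{thebibliography}

\end{document}
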